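\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}

\newcommand{\er}{\mathbf e_r}
\newcommand{\ep}{\mathbf e_\phi}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Seifert type MHS equilibria by power series]{A power series construction of Seifert type magnetohydrostatic equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Peralta-Salas and Slobodeanu on axisymmetric magnetohydrostatic equilibria whose magnetic lines form a prescribed $(m,n)$ Seifert fibration. One application of the ordinary implicit function theorem replaces the Nash--Moser theorem and all elliptic estimates, and the resulting equilibria are real analytic.
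\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A magnetohydrostatic (MHS) equilibrium in a smooth bounded domain $\Omega\subset\mathbb R^3$, with unit normal $\nu$, is a magnetic field $B$ which, together with a pressure $P$, solves
\begin{equation}\label{eq:mhs}
\begin{cases}
B\times\cu B+\nabla P=0,\quad \di B=0 &\text{in }\Omega,\\[1mm]
B\cdot\nu=0,\quad P=\text{const.} &\text{on }\partial\Omega.
\end{cases}
\end{equation}

We only need axisymmetric fields which, in cylindrical coordinates $(r,\phi,z)$, have the form
\begin{equation}\label{eq:B}
B=\pm\frac1r\bigl(-\partial_z\psi\,\er+\kappa\,\ep+\partial_r\psi\,\ez\bigr),
\qquad \psi=\psi(r,z),\quad \kappa\in\mathbb R.
\end{equation}
They are divergence-free and tangent to the level sets of $\psi$. Setting $\Delta^*:=\partial_{rr}-r^{-1}\partial_r+\partial_{zz}$, one has $\cu B=\mp r^{-1}(\Delta^*\psi)\ep$ and $B\times\cu B=r^{-2}(\Delta^*\psi)\nabla\psi$. Hence, for every $\kappa$, Equations~\eqref{eq:mhs} hold with $P=-H(\psi)$ as soon as $\psi$ is constant on $\partial\Omega$ and solves the Grad--Shafranov equation
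\begin{equation}\label{eq:gs}
\Delta^*\psi=r^2H'(\psi).
\end{equation}

Our subject is equilibria whose magnetic lines are all closed, making $m$ poloidal and $n$ toroidal turns. Particular types were found by Lortz~\cite{Lortz}, who treated $(0,1)$, and by Solov'ev~\cite{Sol}, whose explicit solutions contain the type $(2,1)$. Explicit non-axisymmetric examples with integer $m/n$ appear in~\cite{Lan,Issan}. Peralta-Salas and Slobodeanu~\cite[Theorem~1.1]{PSS} realized all coprime nonzero pairs $(m,n)$, and their equilibria are the starting point of the knotted counterexamples to Grad's conjecture in~\cite{EPP}. Their proof applies the Nash--Moser theorem on the group of area-preserving diffeomorphisms of a disk, and most of it is devoted to tame estimates for a nonlocal elliptic operator. The purpose of this note is to prove their theorem by elementary means.

We orient curves as in~\cite{PSS}. On a torus of revolution about the $z$-axis, the meridian $\mu$ is a section $\phi=\text{const.}$, run counterclockwise in the $(r,z)$ half-plane. The longitude $\lambda$ is a circle on which $r$ and $z$ are constant. All such circles, including the circle $C$ below, are run in the direction of increasing $\phi$.

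\begin{theo}\label{T:main}
There is $\varepsilon_0>0$ with the following property. For each $\varepsilon\in(0,\varepsilon_0)$ there are a smooth rotationally symmetric toroidal domain $\Omega_\varepsilon$, a function $P$ and, for each pair of coprime nonzero integers $m,n$, an axisymmetric field $B$, such that $B$ and $P$ are real analytic in a neighborhood of $\overline{\Omega_\varepsilon}$, solve~\eqref{eq:mhs} in $\Omega_\varepsilon$, and satisfy:
\begin{enumerate}
\item $B$ has no zeros. The critical set of $P$ is the circle
\[
C=\{r=e^{\varepsilon^2}=1+\varepsilon^2+O(\varepsilon^4),\ z=0\},
\]
and the remaining level sets of $P$ foliate $\overline{\Omega_\varepsilon}\setminus C$ by nested tori around $C$.
\item $C$ is a magnetic line. Any other magnetic line $\Gamma$ is closed, lies on one of these tori, and has winding class $m\mu+n\lambda$ there. Moreover, $\lk(\Gamma,C)=-m$.
\item On $\partial\Omega_\varepsilon$ one has $(\log r)^2+z^2=\varepsilon^2+O(\varepsilon^4)$.
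\end{enumerate}
The magnetic lines are the fibres of a Seifert fibration of type $(m,n)$, in which $C$ has multiplicity $|n|$ and all other fibres are regular.
\end{theo}

\begin{re}
This contains~\cite[Theorem~1.1]{PSS}, including the fact that $\varepsilon_0$, $\Omega_\varepsilon$ and $P$ are independent of $(m,n)$. Analyticity and item~(3) are additions. That theorem leaves the domain to be chosen, and its proof takes the solid torus $\{(\log r)^2+z^2<\varepsilon^2\}$. We choose a different domain, and do not reprove the fixed boundary result~\cite[Proposition~2.1]{PSS}. By item~(3), the two boundaries are at distance $O(\varepsilon^3)$, so the shift $\varepsilon^2$ of the axis has the same geometric meaning in both constructions.
\end{re}

We take from~\cite{PSS} the reduction to a planar problem: it suffices to find a solution of~\eqref{eq:gs} which, in the variables $(\log r,z)$, is transformed into $\frac12(x^2+y^2)$ by an area-preserving map. As there, following an idea of Constantin, Drivas and Ginsberg~\cite{CDG}, we solve for the deformation and read off $H$ afterwards. The difference lies in the way the planar problem is solved. Any flux surface can serve as boundary, so we only need a germ of solution at the axis. We deform the circles along rays, $q\mapsto a(q)q$. The unknown is then one scalar function, the area constraint says that $a^2$ has mean $1$ on every circle, and the linearized operator is diagonal on monomials. In a suitable algebra of power series no derivatives are lost.

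Two further ideas have earlier sources. Danielski~\cite{Dan}, continuing work with Shnirelman~\cite{DS}, wrote the flow lines of a steady planar Euler flow around a stagnation point as polar graphs, in order to apply the implicit function theorem in spaces of partially analytic functions. Our norms are a variant of those used in the method of majorants for the analytic Cauchy and Goursat problems; see G\aa rding~\cite{Gar} and Wagschal~\cite{Wag}. The only theorems used below without proof are the inverse function theorem for analytic maps of the plane and the implicit function theorem in Banach spaces.

\section{Solutions to a semilinear elliptic PDE using radial diffeomorphisms}\label{S:elliptic}

We write points of the plane as column vectors $q=(x,y)$ or as complex numbers $\zeta=x+iy$, and $\theta$ is the polar angle. Let $\cP$ be the operator that averages a function over the circles $|q|=\text{const.}$, and let $\cQ:=I-\cP$. We also set
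\[
\Psi_0:=\tfrac12|q|^2,\qquad
L_\delta:=e^{-4\delta x}(\partial_{xx}-2\delta\partial_x)+e^{-2\delta x}\partial_{yy}.
\]
Thus $L_0=\Delta$, while $L_1$ is the operator $r^{-2}\Delta^*$ in the variables $(x,y)=(\log r,z)$.

We work with real-valued power series
\[
u=\sum_{j,k\ge0}u_{jk}e_{jk},\qquad
e_{jk}:=\binom{j+k}{j}\zeta^j\bar\zeta^k,\qquad u_{kj}=\overline{u_{jk}},
\]
and denote by $\cA_0$ and $\cA_1$ the real Banach spaces of such series defined by the norms
\[
\|u\|_0:=\sum|u_{jk}|,\qquad \|u\|_1:=\sum(j+1)(k+1)|u_{jk}|.
\]
As $\binom{j+k}{j}\le2^{j+k}$, their elements are real analytic functions on the disk $|q|<1/2$. The operator $\cP$ deletes the terms with $j\neq k$, so it is a bounded projection on both spaces. The few other properties that we need are collected in Lemma~\ref{L:algebra} at the end of the section.

\begin{pr}\label{P:germ}
There are real analytic functions $\Psi$ and $f$, defined near the origins of $\mathbb R^2$ and $\mathbb R$, and a real analytic local diffeomorphism $h$ of the plane with $h(0)=0$, such that near the origin
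\begin{equation}\label{eq:germ}
L_1\Psi=f(\Psi),\qquad \Psi\circ h=\Psi_0,\qquad \det Dh=1.
\end{equation}
Moreover, $f(0)=2$ and $\Psi=(\frac12+x)|q|^2+O(|q|^4)$.
\end{pr}

\begin{proof}
\emph{Step 1: the equation for the radial factor.}
For $a\in\cA_1$ close to $1$, the map $\gamma(q):=a(q)q$ is an analytic local diffeomorphism at the origin. Put $\Psi:=\Psi_0\circ\gamma^{-1}$ and
\[
N:=q\,(\nabla a)^T,\qquad K:=|q|^2D^2a,\qquad A:=D\gamma=aI+N.
\]
We claim that $W:=(\nabla\Psi)\circ\gamma$ and $M:=(D^2\Psi)\circ\gamma$ are given by
\begin{equation}\label{eq:WM}
W=A^{-T}q,\qquad
M=A^{-T}\Bigl(I-\frac{K}{a+\tr N}-A^{-T}N-N^TA^{-1}\Bigr)A^{-1}.
\end{equation}
Indeed, differentiating $\Psi\circ\gamma=\Psi_0$ once gives $A^TW=q$, and differentiating it twice gives
\[
A^TMA+(W\cdot q)D^2a+W(\nabla a)^T+(\nabla a)W^T=I.
\]
Here $W(\nabla a)^T=A^{-T}N$. Also $Aq=(a+\tr N)q$, so $W\cdot q=q\cdot A^{-1}q=|q|^2/(a+\tr N)$, and~\eqref{eq:WM} follows. Therefore $(L_\delta\Psi)\circ\gamma$ coincides near the origin with
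\[
E(a,\delta):=e^{-4\delta ax}(M_{11}-2\delta W_1)+e^{-2\delta ax}M_{22},
\]
where from now on $W$ and $M$ are defined by~\eqref{eq:WM}.

\medskip\noindent\emph{Step 2: the implicit function theorem.}
The derivatives of $a$ enter $E$ only through $N$ and $K$. By Lemma~\ref{L:algebra}(ii), the entries of these matrices are bounded linear maps of $a\in\cA_1$ into $\cA_0$. The function $E$ is built from these entries and from $a,x,y,\delta$ by sums, products, exponentials, and inversion of $A$ and $a+\tr N$, which are close to $I$ and $1$. All these operations are smooth in a Banach algebra. By Lemma~\ref{L:algebra}(i),
\[
\Phi(a,\delta):=\bigl(\cQ E(a,\delta),\ \cP(a^2)-1\bigr)
\]
is thus a smooth map from a neighborhood of $(1,0)$ in $\cA_1\times\mathbb R$ to $\cQ\cA_0\times\cP\cA_1$.

For $a=1+v$, formula~\eqref{eq:WM} gives, in the norm of $\cA_0$,
\[
M=I-2vI-2(N+N^T)-K+O(\|v\|_1^2)=I-D^2(|q|^2v)+O(\|v\|_1^2).
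\]
Since $E(a,0)=\tr M$, we obtain $\Phi(1,0)=0$ and
\[
D_a\Phi(1,0)v=\bigl(-\cQ\Delta(|q|^2v),\ 2\cP v\bigr).
\]
By Lemma~\ref{L:algebra}(iii), this operator maps $\cA_1=\cQ\cA_1\oplus\cP\cA_1$ isomorphically onto $\cQ\cA_0\times\cP\cA_1$. The implicit function theorem then yields some $\delta>0$ and some $a\in\cA_1$ close to $1$ with $\Phi(a,\delta)=0$.

The equation $\cQ E=0$ says that $E(a,\delta)$ is a convergent power series in $|q|^2$. So it equals $f(\Psi_0)$ with $f$ analytic near $0$, which means that $L_\delta\Psi=f(\Psi)$. Now replace $a(q)$, $\Psi(q)$ and $f(s)$ by $a(q/\delta)$, $\delta^2\Psi(q/\delta)$ and $f(s/\delta^2)$. Keeping the notation $\gamma(q)=a(q)q$, we have near the origin
\begin{equation}\label{eq:solved}
L_1\Psi=f(\Psi),\qquad \Psi\circ\gamma=\Psi_0,\qquad \cP(a^2)=1,\qquad a(0)=1.
\end{equation}
The last two terms of the statement can be read off from this. Since $\Psi(a(q)q)=\frac12|q|^2$, we have $\Psi=(\frac12+\ell)|q|^2+O(|q|^4)$ for a linear form $\ell$. Then $L_1\Psi=2+8\ell-8x+O(|q|^2)$, whereas $f(\Psi)=f(0)+O(|q|^2)$. Hence $f(0)=2$ and $\ell=x$.

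\medskip\noindent\emph{Step 3: correction of the angle.}
We have $\det D\gamma=a(a+q\cdot\nabla a)=a^2+\frac12q\cdot\nabla(a^2)$. As $q\cdot\nabla$ commutes with $\cP$, it follows from~\eqref{eq:solved} that $\cP(\det D\gamma)=1$. Thus the Taylor series of $\det D\gamma-1$ contains only monomials $\zeta^j\bar\zeta^k$ with $j\ne k$. Dividing each of them by $i(j-k)$, we get a real analytic function $\sigma$ with $\sigma(0)=0$ and $\partial_\theta\sigma=\det D\gamma-1$. The analytic local diffeomorphism $\rho(\zeta):=e^{i\sigma(\zeta)}\zeta$ preserves $\Psi_0$ and replaces $\theta$ by $\theta+\sigma$, so
\[
\det D\rho=1+\partial_\theta\sigma=\det D\gamma.
\]
Therefore $h:=\gamma\circ\rho^{-1}$ satisfies~\eqref{eq:germ}.
\end{proof}

It remains to prove the lemma used in Step~2. The binomial factors in the definition of $e_{jk}$ are there to make item~(ii) true.

\begin{lm}\label{L:algebra}
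The spaces $\cA_0$ and $\cA_1\subset\cA_0$ have the following properties.
\begin{enumerate}
\item[(i)] Both are Banach algebras with unit.
\item[(ii)] The operators $q_i\partial_l$ and $|q|^2\partial_i\partial_l$, $i,l\in\{1,2\}$, are bounded from $\cA_1$ to $\cA_0$.
\item[(iii)] The operator $v\mapsto\Delta(|q|^2v)$ is an isomorphism of $\cA_1$ onto $\cA_0$ that commutes with $\cP$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Vandermonde's identity implies $\binom{j+k}{j}\binom{j'+k'}{j'}\le\binom{j+k+j'+k'}{j+j'}$, so $e_{jk}e_{j'k'}=t\,e_{j+j',k+k'}$ with $0<t\le1$. Since also $j+j'+1\le(j+1)(j'+1)$, and likewise for $k$, both norms are submultiplicative.

(ii) These operators preserve real-valued functions, and they are linear combinations of the following four operators and their complex conjugates:
\begin{align*}
\zeta\partial_\zeta e_{jk}&=j\,e_{jk},&
\bar\zeta\partial_\zeta e_{jk}&=(k+1)\,e_{j-1,k+1},\\
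\zeta\bar\zeta\,\partial_\zeta\partial_{\bar\zeta}e_{jk}&=jk\,e_{jk},&
\zeta\bar\zeta\,\partial_\zeta^2e_{jk}&=(j-1)(k+1)\,e_{j-1,k+1},
\end{align*}
where $e_{-1,k+1}:=0$. Every coefficient on the right is at most $(j+1)(k+1)$ in absolute value.

(iii) We have $\Delta(|q|^2e_{jk})=4\partial_\zeta\partial_{\bar\zeta}(\zeta\bar\zeta e_{jk})=4(j+1)(k+1)e_{jk}$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

The passage from the planar solution to the equilibrium follows~\cite[Section~3]{PSS}. Let $\Psi,f,h$ be as in Proposition~\ref{P:germ}, and write $D_\varepsilon:=\{|q|<\varepsilon\}$. Fix $\varepsilon_0\in(0,1)$ so small that $h$ is a diffeomorphism on a neighborhood of $\overline{D_{\varepsilon_0}}$, the identities~\eqref{eq:germ} hold on this neighborhood and its image, and $f>0$ on $[0,\varepsilon_0^2/2]$.

Given $\varepsilon\in(0,\varepsilon_0)$, set $c:=e^{\varepsilon^2}$ and introduce coordinates $(x,y)$ on the half-plane $r>0$ by
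\[
r=ce^x,\qquad z=cy.
\]
We define
\[
\Omega_\varepsilon:=\{(x,y)\in h(D_\varepsilon),\ \phi\in\mathbb R/2\pi\mathbb Z\},\qquad
\psi:=c\,\Psi(x,y),\qquad
P:=-\frac1{c^2}\int_0^{\Psi(x,y)}f(s)\,ds.
\]
None of these depends on $m$ or $n$. The complex coordinate $w:=h^{-1}(x,y)$ and the angle $\phi$ identify $\overline{\Omega_\varepsilon}$ analytically with $\overline{D_\varepsilon}\times\mathbb S^1$, and $\Psi=|w|^2/2$. Since $f>0$, the critical set of $P$ is
\[
C=\{w=0\}=\{r=e^{\varepsilon^2},\ z=0\},
\]
and its other level sets are the nested tori $|w|=\text{const.}$, the last of which is $\partial\Omega_\varepsilon$.

From $\partial_r=r^{-1}\partial_x$ and $\partial_z=c^{-1}\partial_y$ we get $r^{-2}\Delta^*=c^{-4}L_1$, and so $\Delta^*\psi=r^2c^{-3}f(\psi/c)$. This is Equation~\eqref{eq:gs} with $H(\psi)=-P$. Let $B$ be the field~\eqref{eq:B} with $\kappa:=n/m$ and with the sign of $m$ in front. Then $B$ and $P$ are analytic and solve~\eqref{eq:mhs}, and $B$ has no zeros because $\kappa\ne0$. This proves item~(1).

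We turn to the magnetic lines. In the coordinates $(x,y,\phi)$,
\[
|m|r^2B=m\bigl(-\partial_y\Psi\,\partial_x+\partial_x\Psi\,\partial_y\bigr)+n\,\partial_\phi.
\]
The field in parentheses is the Hamiltonian field of $\Psi$. As $\det Dh=1$, it is the push-forward under $h$ of the Hamiltonian field $\partial_\theta$ of $\Psi_0$. Hence the flow of $|m|r^2B$, which has the same oriented orbits as $B$, is
\begin{equation}\label{eq:action}
(w,\phi)\longmapsto(e^{imt}w,\ \phi+nt).
\end{equation}
Since $m$ and $n$ are coprime, this circle action is free on $w\neq0$, and its isotropy group along the orbit $C$ has order $|n|$. Its orbits form the standard Seifert fibration of type $(m,n)$. The map $h$ preserves orientation and does not involve $\phi$, so on each torus $|w|=\text{const.}$ the curves along which $\arg w$ and $\phi$ increase are $\mu$ and $\lambda$, respectively. Every orbit $\Gamma\ne C$ therefore has class $m\mu+n\lambda$.

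The circles $\lambda$ and $C$ are coaxial and disjoint, so $\lk(\lambda,C)=0$. The meridian $\mu$ bounds a plane disk with oriented normal $\er\times\ez=-\ep$, which $C$ crosses once, so $\lk(\mu,C)=-1$. Thus $\lk(\Gamma,C)=-m$, and item~(2) is proved.

Finally, we locate the boundary. On $\partial\Omega_\varepsilon$ we have $q=O(\varepsilon)$ and $\Psi=\varepsilon^2/2$, so the expansion in Proposition~\ref{P:germ} gives $(1+2x)|q|^2=\varepsilon^2+O(\varepsilon^4)$. It follows that $|q|^2=\varepsilon^2-2\varepsilon^2x+O(\varepsilon^4)$, and
\[
(\log r)^2+z^2=(x+\varepsilon^2)^2+c^2y^2=|q|^2+2\varepsilon^2x+O(\varepsilon^4)=\varepsilon^2+O(\varepsilon^4).
\]
This is item~(3), and the theorem follows. \qed

\begin{re}
As in~\cite{PSS}, the same $\psi$ works for all real $\kappa$. The magnetic lines off $C$ are dense in their tori when $\kappa$ is irrational, and they are closed and poloidal when $\kappa=0$. Since $\Psi$ does not depend on $\varepsilon$, each $C^k$ norm of $B$ is at most $C_k(1+|\kappa|)$, with $C_k$ independent of $\varepsilon$ and $\kappa$. For fixed $\kappa$, the equilibrium $(\varepsilon^2B,\varepsilon^4P)$ has the same magnetic lines, and its field is $O(\varepsilon^2)$ in every $C^k$ norm.
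\end{re}

\begin{thebibliography}{99}

\bibitem{CDG} P. Constantin, T.~D. Drivas, D. Ginsberg, Flexibility and rigidity in steady fluid motion, Comm. Math. Phys. 385 (2021), 521--563.

\bibitem{Dan} A. Danielski, Analytic structure of stationary flows of an ideal fluid with a stagnation point, arXiv:2407.14715.

\bibitem{DS} A. Danielski, A. Shnirelman, Complex analytic structure of stationary flows of an ideal incompressible fluid, arXiv:2405.06679.

\bibitem{EPP} A. Enciso, J. Pe\~nafiel-Tom\'as, D. Peralta-Salas, Counterexamples to Grad's conjecture of any knot type, arXiv:2611.21574.

\bibitem{Gar} L. G\aa rding, Une variante de la m\'ethode de majoration de Cauchy, Acta Math. 114 (1965), 143--158.

\bibitem{Issan} O. Issan, L. Jos\'e, M. Landreman, J. Citrin, B. Tracey, Non-axisymmetric MHD equilibria with an arbitrary number of field periods, arXiv:2611.07672.

\bibitem{Lan} M. Landreman, Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces, arXiv:2609.26742.

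\bibitem{Lortz} D. Lortz, \"Uber die Existenz toroidaler magnetohydrostatischer Gleichgewichte ohne Rotationstransformation, Z. Angew. Math. Phys. 21 (1970), 196--211.

\bibitem{PSS} D. Peralta-Salas, R. Slobodeanu, Seifert type magnetohydrostatic equilibria in rotationally symmetric toroidal domains, arXiv:2610.08519.

\bibitem{Sol} L.~S. Solov'ev, The theory of hydromagnetic stability of toroidal plasma configurations, Sov. Phys. JETP 26 (1968), 400--407.

\bibitem{Wag} C. Wagschal, Le probl\`eme de Goursat non-lin\'eaire, S\'eminaire Goulaouic--Schwartz (1978--1979), expos\'e 17, 1--11.

\end{thebibliography}

\end{document}
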